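\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Eone}{\mathcal{E}^1(\Omega)}

\subjclass[2020]{32W20, 32U15, 35J96, 35P30}
\keywords{Complex Monge-Amp\`ere operator, Dirichlet eigenvalue, uniqueness, Picone inequality, finite energy class}

\begin{document}

\title[Uniqueness for the Monge-Amp\`ere eigenvalue problem]{A short proof of uniqueness for the Monge-Amp\`ere eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Zeriahi considered the complex Monge-Amp\`ere eigenvalue problem for an arbitrary non-pluripolar measure on a bounded hyperconvex domain. They proved that if a finite energy eigenfunction exists, then the eigenvalue is given by a Rayleigh quotient and every subsolution is a multiple of that eigenfunction. We give a short proof of this theorem in the same generality.

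The Rayleigh formula comes from a Picone type inequality, which we prove by differentiating the energy of $\max(v,tu)$ with respect to $t$. Uniqueness then requires a single auxiliary Dirichlet problem. The argument uses no plurisubharmonic envelope, no minimizing sequence and no approximation of the data.
\end{abstract}


\maketitle

{\small \tableofcontents}

\section{Introduction}

For the Laplacian on a bounded domain, the basic properties of the first Dirichlet eigenvalue can be read from Picone's inequality
\[
\int \frac{v^2}{-u}\,\Delta u \leq \int |\nabla v|^2,
\]
where $u<0$ and $v$ vanishes on the boundary. Taking for $u$ a negative eigenfunction gives Rayleigh's formula, and the equality case shows that the eigenvalue is simple. The $p$-Laplacian can be treated in the same way \cite{AH98}.

The eigenvalue problem for the real Monge-Amp\`ere operator was solved by Lions \cite{Lio85} on smooth uniformly convex domains. Tso \cite{Tso90} found the variational formula for the eigenvalue, and L\^e \cite{Le18} extended both results to all bounded convex domains. For smooth data, the complex Monge-Amp\`ere operator was treated by Badiane and Zeriahi \cite{BZ23}, and the complex Hessian operators by Chu, Liu and McCleerey \cite{CLM24}.

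We work with data that have no regularity. Throughout, $\Omega\subset \C^n$ is a bounded hyperconvex domain, and $\mu$ is a locally finite positive Borel measure on $\Omega$ which is non-pluripolar, that is, it vanishes on pluripolar sets. For $u$ in Cegrell's finite energy class $\Eone$ we write
\[
E(u):=\int_\Omega (-u)(dd^c u)^n, \qquad I_\mu(u):=\int_\Omega (-u)^{n+1}\,d\mu .
\]
Given $\lambda>0$, we consider the equation
\begin{equation}\label{eq: eigen}
(dd^c u)^n=(-\lambda u)^n\mu, \qquad u\in \Eone\setminus\{0\}.
\end{equation}
Its solutions are called eigenfunctions. A subsolution is a function $u\in\Eone\setminus\{0\}$ with $(dd^c u)^n\geq(-\lambda u)^n\mu$. Our purpose is to give a short proof of the following theorem of Lu and Zeriahi \cite[Theorem 1.1]{LZ25}.

\begin{theorem}\label{thm: main}
Let $\lambda>0$, and suppose that \eqref{eq: eigen} has a solution $\varphi$.
\begin{enumerate}
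\item The functional $I_\mu$ is finite on $\Eone$, and
\[
\lambda^n=\inf\left\{\frac{E(u)}{I_\mu(u)} \; : \; u\in\Eone\setminus\{0\}\right\}.
\]
\item Every subsolution $\psi$ of \eqref{eq: eigen} is a solution, and $\psi=c\varphi$ for some constant $c>0$.
\end{enumerate}
\end{theorem}

In the statement of \cite{LZ25} the formula in (1) is printed without the exponent $n$. The exponent is forced by the identity $E(\varphi)=\lambda^nI_\mu(\varphi)$, and it is present in the proofs given there.

Lu and Zeriahi obtain (1) from a constrained minimization problem. This involves a compactness argument, the semicontinuity of $E$, an Euler-Lagrange inequality derived with plurisubharmonic envelopes, and an iterated use of the domination principle. They also give a second proof, by inverse iteration. For (2) they study the Monge-Amp\`ere measure of the envelope of $\min(\varphi-a\psi,0)$, $a>0$, and a further argument handles subsolutions whose Monge-Amp\`ere measure is not absolutely continuous with respect to $\mu$. More recently, L\^e \cite{Le26} developed a real variable theory based on mixed measures, convex envelopes and truncation of the measure. It yields the counterpart of Theorem \ref{thm: main} for convex functions \cite[Theorems 6.9 and 6.14]{Le26}.

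We start instead from the Monge-Amp\`ere version of Picone's inequality.

\begin{theorem}\label{thm: Picone}
For all $u,v\in\Eone$ with $u\not\equiv 0$,
\[
\int_\Omega \frac{(-v)^{n+1}}{(-u)^n}\,(dd^c u)^n\leq E(v).
\]
\end{theorem}

This inequality appears in \cite[Corollary 3.7]{LZ25} as a consequence of the Rayleigh formula. Our main observation is that it has a direct proof of a few lines. As $t$ runs from $0$ to $+\infty$, the energy of $\max(v,tu)$ increases and stays below $E(v)$. On the set $\{v<tu\}$ this function is just $tu$, and the contribution of that set to the growth of the energy adds up exactly to the left-hand side. Sweeping a competitor by a one-parameter family of solutions is the idea behind Weierstrass's fields of extremals; see \cite{CEF22} for a modern account.

Theorem \ref{thm: Picone} gives (1) at once. It also shows that subsolutions are solutions, so that singular parts need no separate treatment. It remains to prove that two eigenfunctions $u,v$ cannot cross. Here we keep an idea of \cite[Lemmas 3.3 and 3.4]{LZ25}: place a supersolution below $\min(u-v,0)$, and use the Rayleigh formula to see that it is a solution. We obtain the supersolution by solving one Dirichlet problem, which removes the need for the theory of envelopes. The combination of an auxiliary equation with the mixed Monge-Amp\`ere inequality goes back at least to Dinew's uniqueness theorem on compact K\"ahler manifolds \cite{Din09b}.

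Section \ref{sect: preliminaries} states the results of pluripotential theory that we need. They are standard, none of them concerns eigenvalues, and each is also used in \cite{LZ25}. Section \ref{sect: eigenvalue} contains the proofs of Theorems \ref{thm: Picone} and \ref{thm: main}.

\section{Preliminaries}\label{sect: preliminaries}

\subsection{The Monge-Amp\`ere energy}
Let $\mathcal E^0(\Omega)$ be the set of bounded plurisubharmonic functions on $\Omega$ that tend to $0$ at the boundary and have finite total Monge-Amp\`ere mass. The class $\Eone$ consists of the plurisubharmonic limits of decreasing sequences $(u_j)$ in $\mathcal E^0(\Omega)$ with $\sup_j E(u_j)<+\infty$.

We recall its basic properties from \cite{Ceg98, Ceg04}. It is a convex cone which is stable under taking maxima. For $u_1,\dots,u_n\in\Eone$, the product $dd^cu_1\wedge\dots\wedge dd^cu_n$ is a non-pluripolar positive Radon measure, symmetric and multilinear in the $u_j$. The energy $E$ is finite on $\Eone$. Since $\Omega$ is connected, a function in $\Eone$ that vanishes at one point vanishes identically.

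All measures in this paper are non-pluripolar. Differences and quotients of functions in $\Eone\setminus\{0\}$ are therefore defined and finite almost everywhere for each of them.

For $u,v\in\Eone$ we have the H\"older type inequality
\begin{equation}\label{eq: Holder}
\int_\Omega(-v)(dd^cu)^n\leq E(v)^{\frac1{n+1}}E(u)^{\frac n{n+1}},
\end{equation}
see \cite[Theorem 3.4]{Per99} and \cite{ACC12}. The right-hand side is at most $(E(v)+nE(u))/(n+1)$. Subtracting $E(u)$ gives the usual convexity inequality
\begin{equation}\label{eq: convexity}
E(v)-E(u)\geq (n+1)\int_\Omega(u-v)(dd^cu)^n .
\end{equation}
In particular, $E(u)\leq E(v)$ whenever $v\leq u$.

\subsection{The maximum and comparison principles}
The first statement below is due to Bedford and Taylor \cite{BT87} for bounded functions; for Cegrell's classes see \cite[Theorem 4.1]{KH09}. For the second, see \cite{Ceg98} or \cite[Corollary 3.2]{ACCP09}.

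\begin{proposition}\label{prop: max}
If $u,v\in\Eone$, then the measures $(dd^c\max(u,v))^n$ and $(dd^cu)^n$ have the same restriction to the set $\{v<u\}$.
\end{proposition}

\begin{proposition}\label{prop: comparison}
If $u,v\in\Eone$ and $(dd^cv)^n\geq(dd^cu)^n$, then $v\leq u$ in $\Omega$.
\end{proposition}

\subsection{The Dirichlet problem and the mixed inequality}
By a theorem of Cegrell \cite[Theorem 6.2]{Ceg98} (see also \cite[Theorem A]{ACC12}), a positive Radon measure $\nu$ is the Monge-Amp\`ere measure of a function in $\Eone$ provided that $\int_\Omega(-w)\,d\nu\leq A\,E(w)^{1/(n+1)}$ for some constant $A$ and all $w\in\Eone$. In view of \eqref{eq: Holder}, this contains the following statement.

\begin{proposition}\label{prop: Dirichlet}
If $u\in\Eone$ and $0\leq\nu\leq(dd^cu)^n$, then there is $h\in\Eone$ with $(dd^ch)^n=\nu$.
\end{proposition}

The last result we need is Dinew's inequality \cite[Theorem 1.3]{Din09a}. It is stated there for integrable densities, a case to which one reduces by restricting $\mu$ to compact sets.

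\begin{proposition}\label{prop: mixed}
Let $u,v\in\Eone$, and let $f,g\geq0$ be Borel functions such that $(dd^cu)^n\geq f^n\mu$ and $(dd^cv)^n\geq g^n\mu$. Then $(dd^cu)^k\wedge(dd^cv)^{n-k}\geq f^kg^{n-k}\mu$ for $0\leq k\leq n$. Hence, by the binomial formula,
\[
(dd^c(u+v))^n\geq(f+g)^n\mu .
\]
\end{proposition}

\section{The eigenvalue problem}\label{sect: eigenvalue}

\subsection{Picone's inequality and the Rayleigh formula}

\begin{proof}[Proof of Theorem \ref{thm: Picone}]
Set $f:=v/u$ and $\nu:=(-u)(dd^cu)^n$. We have to show that $\int_\Omega f^{n+1}d\nu\leq E(v)$. For $t>0$, let
\[
w_t:=\max(v,tu)\in\Eone, \qquad F(t):=E(w_t).
\]
The functions $w_t$ decrease with $t$ and lie above $v$, so $F$ is non-decreasing and $0\leq F\leq E(v)$.

Fix $0<t<s$. The set $\{v<su\}$ agrees with $\{f>s\}$ up to a pluripolar set. On it we have $v<su<tu$, hence
\[
w_t-w_s=(s-t)(-u) \quad\text{and}\quad (dd^cw_t)^n=t^n(dd^cu)^n,
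\]
the latter by Proposition \ref{prop: max}. Since $w_t\geq w_s$ on the rest of $\Omega$, \eqref{eq: convexity} gives
\[
F(s)-F(t)\geq(n+1)\int_\Omega(w_t-w_s)(dd^cw_t)^n\geq(n+1)(s-t)\,t^n\,\nu(f>s).
\]
The monotone function $F$ is differentiable almost everywhere, and $\int_0^{+\infty}F'\leq\sup F-\inf F\leq E(v)$. Dividing the last display by $s-t$ and letting $t\nearrow s$, we get $F'(s)\geq(n+1)s^n\nu(f>s)$ for almost every $s$. Therefore
\[
E(v)\geq\int_0^{+\infty}(n+1)s^n\,\nu(f>s)\,ds=\int_\Omega f^{n+1}d\nu. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor: Poincare}
If \eqref{eq: eigen} has a subsolution $\psi$, then
\begin{equation}\label{eq: Poincare}
\lambda^nI_\mu(v)\leq E(v) \quad\text{for all } v\in\Eone.
\end{equation}
If equality holds for some $v\not\equiv0$, then $\psi$ is a solution.
\end{corollary}

\begin{proof}
The measure $\sigma:=(-\psi)^{-n}(dd^c\psi)^n$ satisfies $\sigma\geq\lambda^n\mu$. By Theorem \ref{thm: Picone},
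\[
\lambda^nI_\mu(v)\leq\int_\Omega(-v)^{n+1}d\sigma\leq E(v)<+\infty .
\]
If equality holds in \eqref{eq: Poincare} with $v\not\equiv0$, then the strictly positive function $(-v)^{n+1}$ has integral zero against the positive measure $\sigma-\lambda^n\mu$. Thus $\sigma=\lambda^n\mu$, which means that $\psi$ solves \eqref{eq: eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (1)]
We have $\mu\neq0$, since otherwise $(dd^c\varphi)^n=0$ and Proposition \ref{prop: comparison} would give $\varphi\equiv0$. Hence $I_\mu>0$ on $\Eone\setminus\{0\}$. Corollary \ref{cor: Poincare}, applied to the subsolution $\varphi$, shows that $I_\mu$ is finite and that $E/I_\mu\geq\lambda^n$. Integrating $-\varphi$ against both sides of the equation for $\varphi$ gives
\begin{equation}\label{eq: equality}
E(\varphi)=\lambda^nI_\mu(\varphi),
\end{equation}
so the infimum is $\lambda^n$.
\end{proof}

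\subsection{Uniqueness of eigenfunctions}

\begin{lemma}\label{lem: no crossing}
Let $u,v$ be two solutions of \eqref{eq: eigen}. If $\mu(v\leq u)>0$, then $v\leq u$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Replacing $\mu$ by $\lambda^n\mu$, we may assume that $\lambda=1$. Set $g:=\max(v-u,0)$. Since $0\leq g\leq-u$, we have $g^n\mu\leq(dd^cu)^n$, and Proposition \ref{prop: Dirichlet} provides $h\in\Eone$ with
\[
(dd^ch)^n=g^n\mu .
\]
Using Proposition \ref{prop: mixed} and the inequality $g-v\geq-u$, we obtain
\[
(dd^c(h+v))^n\geq(g-v)^n\mu\geq(-u)^n\mu=(dd^cu)^n .
\]
By Proposition \ref{prop: comparison}, $h+v\leq u$ in $\Omega$. As $h\leq0$, it follows that $g\leq-h$ almost everywhere with respect to $\mu$. Together with \eqref{eq: Poincare}, this yields
\[
\int_\Omega(-h)^{n+1}d\mu\leq E(h)=\int_\Omega(-h)g^n\,d\mu\leq\int_\Omega(-h)^{n+1}d\mu .
\]
These integrals are finite, so $(-h)g^n=(-h)^{n+1}$ almost everywhere with respect to $\mu$. Now $g=0$ on the set $\{v\leq u\}$, which has positive measure. Hence $h$ vanishes at some point of $\Omega$, and so $h\equiv0$. The inequality $h+v\leq u$ becomes $v\leq u$.
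\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (2)]
By \eqref{eq: equality}, equality holds in \eqref{eq: Poincare} for $v=\varphi$. Corollary \ref{cor: Poincare} therefore shows that the subsolution $\psi$ is a solution.

Choose a compact set $K\subset\Omega$ with $\mu(K)>0$. The ratio $\psi/\varphi$ lies in $(0,+\infty)$ almost everywhere with respect to $\mu$, so it has a median $c\in(0,+\infty)$ for the finite measure $\mu|_K$. Each of the sets $\{\psi\leq c\varphi\}$ and $\{c\varphi\leq\psi\}$ then has $\mu$-measure at least $\mu(K)/2$. Applying Lemma \ref{lem: no crossing} to the solutions $\psi$ and $c\varphi$, in both orders, we conclude that $\psi=c\varphi$ in $\Omega$.
\end{proof}

\end{document}
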